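\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mR}{\mathbb R}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mP}{\mathbb P}
\newcommand{\mE}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{Def}{Definition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}

\title{Random geodesics and free subgroups in non-positive curvature.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a real analytic Hadamard manifold of bounded geometry, and $H$ a
finitely generated group of isometries of $X$. Consider a symmetric, finitely
supported random walk on $H$ with positive drift. We prove that if its forward
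and backward limit points are joined by a geodesic with positive probability,
then $H$ contains a non-abelian free group. There is no restriction on the
dimension or on the flats of $X$, and no rank one isometry is required. For
smooth metrics the same holds under a condition on the support of the hitting
measure.

For closed analytic manifolds of non-positive curvature, this reduces the Tits
alternative to a single case, in which the Tits geodesics between the two limit
points form a set of radius at most $\pi/2$. That case remains open.
\end{abstract}

\maketitle

\section{Introduction.}

A {\it Hadamard manifold} is a complete, simply connected Riemannian manifold of
non-positive sectional curvature. It has {\it bounded geometry} if its curvature
tensor and each covariant derivative of that tensor are bounded. The main
examples are the universal covers of closed non-positively curved manifolds $M$.
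The {\it Tits alternative} for such an $M$ is the statement that each subgroup
of $\pi_1(M)$ is virtually abelian or contains the free group $F_2$ of rank two.
Whether it always holds is a well-known open question (see \cite{Xi} and
\cite[Problem 1.3]{SW}). The difficulty comes from subgroups all of whose axes
bound flat half-planes: their elements need not contract any open subset of the
boundary $\partial X$ to a point. Our aim is to construct free subgroups in the
presence of such half-planes.

Let $H$ be a finitely generated group of isometries of a Hadamard manifold $X$,
not necessarily discrete. By a {\it random walk} on $H$ we always mean one whose
step distribution is symmetric and has finite support generating $H$. If the walk
has positive drift in $X$, then almost every bi-infinite sample path has a
forward limit $\xi\in\partial X$ and a backward limit $\eta\in\partial X$
\cite{KM}. We call the walk {\it visible} if it has positive drift and, with
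positive probability, some geodesic of $X$ joins $\eta$ to $\xi$.

Take flat half-planes along such a geodesic, and mark in each of them the ideal
point at angle $\eps$ from $\xi$. In Section 3 we define a {\it stationary fan of
aperture $\eps$} to be a suitable shift-invariant random choice of such points.
A priori these points depend on both ends of the geodesic. Our main technical
result is that, for small $\eps$, they carry no information about the past.

\begin{ThmA}[Small aperture $\Rightarrow$ independence of the past]
Let $X$ be a Hadamard manifold of bounded geometry, and consider a visible random
walk on $H<Isom(X)$. There is an $\eps_0>0$ such that, for every stationary fan
$Y$ of aperture less than $\eps_0$, the past of the walk is independent of the
pair formed by $Y$ and the future of the walk.
\end{ThmA}

In Section 4 we show that a group without free subgroups has fans of every
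aperture. Comparing this with Theorem A gives:

\begin{ThmB}[Visible $+$ analytic $\Rightarrow$ free subgroup]
Let $X$ be a real analytic Hadamard manifold of bounded geometry. If
$H<Isom(X)$ carries a visible random walk, then $H$ contains $F_2$.
\end{ThmB}

For smooth metrics we replace analyticity by a condition on the support
$\Lambda\subset\partial X$ of the law of $\xi$. It holds, for instance, when $H$
acts minimally on $\Lambda$. We write $\angle$ for the Tits angle.

\begin{ThmC}[Visible $+$ radius $\pi$ $\Rightarrow$ free subgroup]
Let $X$ be a Hadamard manifold of bounded geometry, and consider a visible random
walk on $H<Isom(X)$. If $\sup_{x\in\Lambda}\angle(\zeta,x)=\pi$ for every
$\zeta\in\Lambda$, then $H$ contains $F_2$.
\end{ThmC}

In Section 5 we deduce:
\begin{itemize}
\item a criterion for free subgroups in terms of finite geodesic segments,
\item a criterion in terms of the Tits boundary,
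\item a description of the only way in which the Tits alternative could fail for
a closed real analytic manifold of non-positive curvature.
\end{itemize}
These results fall short of the full Tits alternative. We do not know whether
every finitely generated non-amenable subgroup of $\pi_1(M)$ carries a visible
walk, and our argument does not treat walks that are not visible.

\vskip 10pt

Let us compare this with earlier work. For symmetric spaces, free subgroups are
provided by the theorem of Tits \cite{Ti}; proofs by random walks were given by
Guivarc'h \cite{Gu} and Aoun \cite{Ao}. Non-elementary groups containing a rank
one isometry have free subgroups \cite{Ba}, and random walks on them are studied
by Le Bars \cite{LB}. Ballmann and Eberlein \cite{BE} proved the alternative for
the group $\pi_1(M)$ itself. For arbitrary subgroups, there are results of Xie
\cite{Xi} on analytic $4$-manifolds, of Hruska and Kleiner \cite{HK} on spaces
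with isolated flats, and of Ji and Wu \cite{JW} on visibility spaces. In the
singular setting see \cite{SW} for cube complexes, \cite{OP} for $2$-complexes,
and \cite{HIJKW} for torsion subgroups. Theorem B uses neither linearity nor
information on the flats of $X$. Its hypothesis concerns only a typical pair of
limit points, whose parallel set may have any dimension.

\section{Background material on boundaries, walks and frames.}

Throughout, $X$ is a Hadamard $m$-manifold of bounded geometry with basepoint
$o$. Topological notions on $\partial X$ refer to the cone topology, which we
metrize by the angle $\angle_o$ at $o$. The Tits angle
$\angle=\sup_{x\in X}\angle_x$ is a lower semicontinuous metric on $\partial X$.
We refer to \cite{BGS} and \cite[II.9]{BH} for its basic properties.

\begin{Lem}[Half-planes]\label{half}
Let $c$ be a geodesic from $\eta$ to $\xi$, and let $0<\eps<\pi$. If
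$\angle(\zeta,\xi)\le\eps$ and $\angle(\zeta,\eta)\le\pi-\eps$, then both are
equalities, and $\zeta$ is an ideal point of a flat half-plane bounded by $c$.
\end{Lem}

\begin{proof}
For every $t$ we have $\angle_{c(t)}(\eta,\zeta)+\angle_{c(t)}(\zeta,\xi)=\pi$.
This forces the equalities, and gives
$\angle_{c(t)}(\zeta,\xi)=\angle(\zeta,\xi)$. Hence the rays from $c(t)$ to
$\xi$ and $\zeta$ span a flat sector \cite[II.9.9]{BH}. As $t\to-\infty$ these
sectors increase to a flat half-plane.
\end{proof}

The next lemma is the $\pi$-convergence property of Papasoglu and Swenson
\cite{PS}; see also Karlsson \cite{Ka}.

\begin{Lem}[$\pi$-convergence]\label{pi}
Let $g_n\in Isom(X)$ satisfy $g_no\to p\in\partial X$ and
$g_n^{-1}o\to p'\in\partial X$. If $\zeta_n\to\zeta$ and $g_n\zeta_n\to\zeta'$
in $\partial X$, then $\angle(\zeta,p')+\angle(\zeta',p)\le\pi$.
\end{Lem}

\begin{proof}
Fix $R>0$. Let $y_n,y_n'$ be the points of $[o,g_n^{-1}o]$ at distance $R$ from
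$o$ and from $g_n^{-1}o$ respectively. Then
$\angle_{y_n}(y_n',\zeta_n)+\angle_{y_n'}(y_n,\zeta_n)\le\pi$. Apply $g_n$ to
the second angle and let $n\to\infty$. We get
$\angle_y(p',\zeta)+\angle_{y'}(p,\zeta')\le\pi$, where $y,y'$ lie at distance
$R$ from $o$ on the rays to $p'$ and $p$. As $R\to\infty$, these angles tend to
the Tits angles \cite[II.9.8]{BH}.
\end{proof}

Next we fix notation for the walk. Let $S$ be a finite symmetric generating set
of $H$, and $\mu$ a symmetric probability measure with support $S$. Give
$\Omega=S^{\mZ}$ the product measure $\mP$, and let $T$ be the shift
$(s_n)\mapsto(s_{n+1})$, which is ergodic. For $\om=(s_n)$ define $w_n\in H$ by
$w_0=1$ and $w_n=w_{n-1}s_n$ for all $n\in\mZ$. The {\it future} is
$(s_n)_{n\ge1}$ and the {\it past} is $(s_n)_{n\le0}$. The {\it drift} is the
almost sure limit $\ell$ of $d(o,w_no)/n$.

Suppose $\ell>0$. By the theorem of Karlsson and Margulis \cite{KM}, there are
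almost surely rays $c^\pm$ from $o$ with
$$d\big(w_{\pm n}o,\,c^\pm(\ell n)\big)/n\to0 .$$
Their endpoints are $\xi(\om)$ and $\eta(\om)$. These depend only on the future
and on the past respectively, and have the same law $\nu$. The support $\Lambda$
of $\nu$ is $H$-invariant. Since $\xi(T\om)=s_1^{-1}\xi(\om)$, and likewise for
$\eta$, every $H$-invariant Borel property of the pair $(\xi,\eta)$ has
probability $0$ or $1$. In particular, for a visible walk, $\eta$ is almost
surely joined to $\xi$ by a geodesic.

\begin{Lem}[Prescribing limit points]\label{pairs}
If $\ell>0$ and $p,p'\in\Lambda$, there are $g_n\in H$ with $g_no\to p$ and
$g_n^{-1}o\to p'$.
\end{Lem}

\begin{proof}
In a metric on the compactification of $X$, the distance from $w_{2n}o$ to $w_no$
tends to $0$ in probability. By symmetry, so does the distance from
$w_{2n}^{-1}o$ to $(s_{n+1}\cdots s_{2n})^{-1}o$. The two halves of the word are
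independent, so the law of $(w_{2n}o,w_{2n}^{-1}o)$ converges to
$\nu\otimes\nu$. This measure has $(p,p')$ in its support.
\end{proof}

Finally, let $Z$ be the orthonormal frame bundle of $X$, with its canonical
$O(m)$-invariant metric, and put $D=\dim Z$. We regard a frame as an isometry
$z:\mR^m\to T_xX$. The frame flow $\varphi_t$ transports $z$ in parallel along
the geodesic with initial vector $z(e_1)$, and we say that $z$ is {\it tangent}
to this geodesic. The flow commutes with the isometric actions of $Isom(X)$ and
$O(m-1)$. For a unit vector $u\in\mR^m$ and $y\ge0$, put
$E_u(z,y)=\exp(y\,z(u))\in X$.

The manifold $Z$ has bounded geometry and positive injectivity radius, and the
generator of $\varphi_t$ has bounded covariant derivatives. It follows that
there is a constant $L\ge1$ with the properties below.
\begin{itemize}
\item[(F1)] The map $\varphi_t$ is $e^{L|t|}$-Lipschitz, and $E_u(\cdot,y)$ is
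$e^{Ly}$-Lipschitz.
\item[(F2)] If $t\ge1$ and $v\in T_zZ$ has $|v|\le e^{-2Lt}$, then
$$\big|\exp_{\varphi_tz}^{-1}(\varphi_t\exp_zv)-d\varphi_t(v)\big|
\le e^{Lt}|v|^2.$$
\item[(F3)] If $d(z,z')$ and $d(\varphi_tz,\varphi_tz')$ are at most $\rho\le1$,
then $d(\varphi_sz,\varphi_sz')\le L(1+t)\rho$ for $0\le s\le t$.
\item[(F4)] For $\rho\le1$, the frames over a ball of radius $R$ can be
partitioned into at most $e^{L(R+1)}\rho^{-D}$ sets of diameter at most $\rho$.
\item[(F5)] For $\rho\le\rho'\le1$, one can color $Z$ with at most
$L(\rho'/\rho)^D$ colors so that two frames of the same color at distance at
most $\rho'$ are at distance at most $\rho$.
\end{itemize}
Here (F1) and (F2) follow from Gronwall's inequality and the chain rule, and (F4)
from volume comparison. For (F3), convexity keeps the two underlying geodesics
$\rho$-close. The ruled surface between them then has area at most $t\rho$, which
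bounds the holonomy around it. For (F5), take a maximal $\rho/2$-separated set,
and color it greedily so that distinct points within distance $2\rho'$ get
different colors. Give every frame the color of a nearest point of this set.

\section{Stationary fans.}

This section contains the proof of Theorem A. We fix a visible walk, and rescale
$X$ so that $\ell=1$. Let $\cK$ be the compact space of non-empty closed subsets
of $\partial X$, with the Hausdorff metric.

\begin{Def}[Fans]
Let $\Theta\subset\mR^m$ be a non-empty closed set of unit vectors orthogonal to
$e_1$, and let $0<\eps<\pi/2$. Suppose $\eta$ is joined to $\xi$ by a geodesic.
A set $Y\in\cK$ is a {\em $(\Theta,\eps)$-fan} for $(\xi,\eta)$ if every geodesic
$c$ from $\eta$ to $\xi$ has a tangent frame $z$ at $c(0)$ such that
\begin{enumerate}
\item for each $u\in\Theta$, the map $(t,y)\mapsto E_u(\varphi_tz,y)$ is an
isometric embedding of $\mR\times[0,\infty)$, and
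\item $Y=\{\zeta_u:u\in\Theta\}$, where $\zeta_u$ is the ideal point of this
half-plane at angle $\eps$ from $\xi$.
\end{enumerate}
A {\em stationary fan of aperture $\eps$} is a probability measure on
$\Omega\times\cK$ that projects to $\mP$, is invariant under
$(\om,Y)\mapsto(T\om,s_1^{-1}Y)$, and for which, for some fixed $\Theta$, the set
$Y$ is almost surely a $(\Theta,\eps)$-fan for $(\xi(\om),\eta(\om))$. It is
{\em adapted} if the past is independent of the pair formed by $Y$ and the
future.
\end{Def}

We write $Y_t=w_t^{-1}Y$. Theorem A says that stationary fans of small aperture
are adapted. The plan is to read a sample path backwards. A fan that is not
adapted helps to predict each new letter, and so lets us compress the path. We
will see that, for some aperture, keeping track of the fan costs less than it
saves. The tool for keeping track of it is the following statement about the
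frame flow.

\vskip 10pt

\noindent{\bf Assertion:} For $1\le j\le D+1$, let $K_j\ge3$ be integers and let
$a_j,b_j$ satisfy $0<3b_j\le a_j\le L$. Assume $4a_{j+1}\le b_j$ for $j\le D$.
Then there is an integer $N_0$ such that the following holds for all sufficiently
large multiples $n$ of $N_0$. For each geodesic $c$ there are an index $j$ and
integer multiples $t_0\ge0$, $r>0$ of $n/N_0$, with $t_0+K_jr\le n$, having this
property. Put $t_i=t_0+ir$. Let $z$ be any frame tangent to $c$ at $c(0)$, let
$z'\in Z$, and put $\rho(t)=d(\varphi_tz,\varphi_tz')$. If $0\le i\le K_j-2$ and
$\rho(t_i),\rho(t_{i+2})\le e^{-b_jr}$, then
\begin{equation}\label{three}
\rho(t_{i+1})\le\max\big\{e^{-2a_jr},\ e^{2b_jr}\rho(t_{i+2})\big\}.
\end{equation}

\vskip 10pt

We first derive Theorem A from the {\bf Assertion}, starting with a quantitative
form of non-adaptedness.

\vskip 10pt

\noindent{\bf Claim 1:} If a stationary fan is not adapted, there are $k\ge1$,
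$I>0$ and a continuous function $f:S\times S^k\times\cK\to\mR$ such that
\begin{equation}\label{test}
\sum_{s\in S}\mu(s)\,e^{f(s;\,\cdot\,,\,\cdot)}\equiv1,\qquad
\mE\, f(s_0;s_1,\dots,s_k,Y)=4I .
\end{equation}

\begin{proof}[Proof (Claim 1)]
Suppose $s_0$ were independent of $(Y,s_1,s_2,\dots)$. By stationarity, each
$s_{-t}$ would be independent of $(Y_{-t},s_{-t+1},s_{-t+2},\dots)$, and hence of
$(Y,s_{-t+1},s_{-t+2},\dots)$. By induction on $t$ the fan would be adapted.

So the conditional law $p$ of $s_0$ given $(Y,s_1,s_2,\dots)$ differs from $\mu$
with positive probability, and $\mE\log(p(s_0)/\mu(s_0))>0$. By concavity of the
logarithm,
$$\mE\log\frac{p(s_0)+\mu(s_0)}{2\mu(s_0)}>0 .$$
The integrand is a Lipschitz function of the probability vector $p$. The
inequality therefore survives if we replace $p$ by an $L^1$-close probability
vector $\tilde p$ that depends continuously on $Y$ and on finitely many letters
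$s_1,\dots,s_k$. Take $f=\log\big((\tilde p+\mu)/2\mu\big)$.
\end{proof}

Assume, for a contradiction, that there are non-adapted stationary fans of
arbitrarily small aperture. We choose $D+1$ of them in turn. If the $j$-th has
aperture $\eps_j\le1/3$, and Claim 1 provides $k_j,I_j,f_j$, we put
$$a_j=3L\eps_j,\qquad b_j=\min\{\eps_j,\ I_j/(12D)\},$$
and fix an integer $K_j\ge 3+2Da_j/I_j$. We then take the next aperture so small
that $4a_{j+1}\le b_j$. Let $N_0$ be given by the {\bf Assertion}. Let $\delta>0$
be a small constant; the two conditions imposed on it below depend only on the
data chosen so far.

For the $j$-th fan, the Birkhoff averages of $f_j$ converge to a limit at least
$4I_j$ on an invariant set of positive measure. By ergodicity of $T$, this set
projects onto a set of full measure in $\Omega$. So for almost every $\om$ we can
fix a geodesic $c$ from $\eta$ to $\xi$ and, for each $j$, a
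$(\Theta_j,\eps_j)$-fan $Y^j$ with such Birkhoff averages, together with a frame
$z^j$ at $c(0)$ as in the definition. For $n$ a multiple of $N_0$, let $\Omega_n$
be the set of these $\om$ such that
\begin{gather}
d(w_to,c(t))\le\delta n\quad\text{for all integers }0\le t\le n,\label{track}\\
\sum_{t'<t\le t''}f_j(s_t;s_{t+1},\dots,s_{t+k_j},Y^j_t)\ge3I_j(t''-t'),
\label{gain}
\end{gather}
the latter for all $j$ and all multiples $0\le t'<t''\le n$ of $n/N_0$. Almost
every $\om$ lies in $\Omega_n$ for all large $n$. Hence the outer measure of
$\Omega_n$ tends to $1$. We will show that it tends to $0$.

The {\bf Assertion} assigns a triple $(j,t_0,r)$ to each $\om\in\Omega_n$, and
the number of possible triples is bounded independently of $n$. It is therefore
enough to treat the set $\Omega'\subset\Omega_n$ belonging to one triple. We drop
the index $j$, and note that $r\ge n/N_0$.

For $\om\in\Omega'$ and integers $0\le t\le n$, put $z_t=w_t^{-1}\varphi_tz$. By
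\eqref{track} this is a frame over the ball $B(o,\delta n)$. Using (F4), fix two
partitions of the frames over this ball, into {\it coarse} cells of diameter at
most $e^{-br}$ and into {\it fine} cells of diameter at most $e^{-ar}$. Fix a
coloring as in (F5), with $\rho=e^{-ar}$ and $\rho'=e^{-(a-2b)r}$. The {\it code}
of $\om$ consists of
\begin{itemize}
\item the coarse cell and the color of $z_{t_i}$, for $0\le i\le K$, and
\item the fine cell of the last frame $z_{t_K}$.
\end{itemize}
The logarithm of the number of codes is at most
$$(K+2)\big(L(\delta n+1)+\log L\big)+3Db(K+1)r+Dar .$$
By the choice of $b$ and $K$, each of the last two terms is at most
$\frac12I(K-1)r$. So is the first, if $\delta$ is small and $n$ is large. Thus
\begin{equation}\label{codes}
\#\{\text{codes}\}\le e^{\frac32I(K-1)r}.
\end{equation}

\vskip 5pt

\noindent{\bf Claim 2:} Let $\om,\om'\in\Omega'$ have the same code, and let
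$t_0<t\le t_{K-1}$. If they have the same letters $s_{t+1},\dots,s_{t_K}$, then
the Hausdorff distance between $Y_t$ and $Y_t'$ is at most $\pi(2\delta n+1)/r$.

\begin{proof}[Proof (Claim 2)]
We first show, by descending induction on $0\le i\le K-1$, that if the letters
with index in $(t_i,t_K]$ agree, then
\begin{equation}\label{close}
d(z_{t_{i+1}},z'_{t_{i+1}})\le e^{-ar}.
\end{equation}
For $i=K-1$ this holds because the fine cells agree. Let $i\le K-2$, and put
$z''=w_{t_i}(w'_{t_i})^{-1}z'$. Since the letters agree, we have
$d(z_s,z_s')=d(\varphi_sz,\varphi_sz'')$ for integers $t_i\le s\le t_K$. This
distance is at most $e^{-br}$ at $s=t_i$, because the coarse cells agree. It is
at most $e^{-ar}$ at $s=t_{i+2}$, by induction. By \eqref{three}, it is at most
$e^{-(a-2b)r}$ at $s=t_{i+1}$. The colors agree, so \eqref{close} follows.

Now choose $i$ with $t_{i-1}<t\le t_i$, so that \eqref{close} applies. The element
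$h=s_{t+1}\cdots s_{t_{i+1}}$ is the same for $\om$ and $\om'$. Put
$$y=(t_{i+1}-t)\tan\eps\le3\eps r,\qquad R=(t_{i+1}-t)/\cos\eps\ge r .$$
Let $u\in\Theta$. As the half-plane in direction $u$ is flat, the point
$hE_u(z_{t_{i+1}},y)$ lies at distance $R$ along the ray from $w_t^{-1}c(t)$ to
$w_t^{-1}\zeta_u$. By (F1) and \eqref{close}, it is within
$e^{Ly-ar}\le1$ of the corresponding point for $\om'$. By \eqref{track}, both rays
start within $\delta n$ of $o$. Hence the two rays from $o$ with the same
endpoints are at distance at most $2\delta n+1$ at time $R$. By comparison, their
angle at $o$ is at most $\pi(2\delta n+1)/r$.
\end{proof}

The function $f$ is uniformly continuous. So, for $\delta$ small and $n$ large,
replacing $Y_t$ by $Y_t'$ in the situation of Claim 2 changes every value of $f$
by at most $I$. We may also assume $r\ge k$.

\vskip 10pt

\noindent{\bf Claim 3:} The elements of $\Omega'$ with a given code form a set of
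outer measure at most $e^{-2I(K-1)r}$.

\begin{proof}[Proof (Claim 3)]
For $t_0<t\le t_{K-1}$ and a word $v=(s_{t+1},\dots,s_{t_K})$, choose if possible
an $\om'\in\Omega'$ with the given code and with these letters, and put
$\hat Y(v)=Y'_t$. If there is none, choose $\hat Y(v)\in\cK$ arbitrarily. Define a
function of the letters $s_{t_0+1},\dots,s_{t_K}$ by
$$W=\exp\sum_{t_0<t\le t_{K-1}}
f\big(s_t;s_{t+1},\dots,s_{t+k},\hat Y(s_{t+1},\dots,s_{t_K})\big).$$
Integrating successively over $s_{t_0+1},s_{t_0+2},\dots$ and using \eqref{test},
we get $\mE W=1$. If $\om\in\Omega'$ has the given code, then \eqref{gain} and
Claim 2 give $\log W\ge(3I-I)(K-1)r$. Now apply Markov's inequality.
\end{proof}

By Claim 3 and \eqref{codes}, the outer measure of $\Omega'$ is at most
$e^{-I(K-1)r/2}$, which tends to $0$. This is the desired contradiction. It
remains to prove the {\bf Assertion}.

\begin{proof}[Proof (Assertion)]
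Fix integers $M_j\ge20L/b_j$, and put $N=\max_jK_jM_j$ and $\tau=\min_jb_j/12$.
For an interval $J=[t,t']$ and $0\le k\le D$, put
$$\lambda_k(J)=\frac1{|J|}\log
\big\|{\textstyle\bigwedge^k}\,d\varphi_{t'-t}(\varphi_tz)\big\|\in[-DL,DL].$$
These numbers depend only on $c$, since two frames tangent to $c$ at $c(0)$ differ
by an element of $O(m-1)$. The {\it children} of $J$ are the $N$ equal intervals
into which it divides.

\vskip 5pt

\noindent{\bf Step 1:} There is an $i_0$, independent of $c$ and $n$, such that
some descendant $J$ of $[0,n]$ of generation at most $i_0$ satisfies
$|\lambda_k(J')-\lambda_k(J)|\le\tau/N$ for all $k$ and all children $J'$ of $J$.

\vskip 5pt

By submultiplicativity, the mean of $\lambda_k$ over the children of $J$ is at
least $\lambda_k(J)$. Put $V(J)=\sum_{k=1}^D(\lambda_k(J)+DL)^2$. If $J$ does not
have the stated property, expanding the squares shows that the mean of $V$ over
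its children is at least $V(J)+\tau^2/N^3$. We then pass to a child at which $V$
has increased by this much. Since $0\le V\le4D^3L^2$, this can happen only a
bounded number of times. This proves Step 1.

Put $N_0=N^{i_0+1}$, and let $J$ be as in Step 1. Write
$\lambda_k=\lambda_k(J)$ and $\chi_k=\lambda_k-\lambda_{k-1}$. Then
$\chi_1\ge\dots\ge\chi_D$, as these are normalized logarithms of singular values.
The $D+1$ intervals $(-4a_j,-b_j)$ are disjoint, so one of them contains no
$\chi_k$. This is our index $j$, which we now drop from the notation. Let $t_0$ be
the left endpoint of $J$, and put $q=|J|/N$ and $r=Mq$. Note that $q\ge n/N_0$,
and that $[t_0,t_K]\subset J$.

\vskip 5pt

\noindent{\bf Step 2:} Let $A$ and $B$ be the derivatives of $\varphi_q$ along
the orbit of $z$ over two consecutive children of $J$. For $n$ large, every
vector $v$ satisfies
$$|Av|\le e^{-3aq}|v|+e^{3bq/2}|BAv| .$$

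\vskip 5pt

For every $k$, the logarithms of $\|\bigwedge^kA\|$ and $\|\bigwedge^kB\|$ are
within $\tau q$ of $\lambda_kq$. So the logarithms of the singular values
$\sigma_k(A),\sigma_k(B)$ are within $2\tau q$ of $\chi_kq$. Submultiplicativity
over all the children of $J$ gives
$$\log\big\|{\textstyle\bigwedge^k}(BA)\big\|
\ge N\lambda_kq-(N-2)(\lambda_k+\tau/N)q\ge(2\lambda_k-\tau)q .$$
Now let $k$ be the number of indices $i$ with $\chi_i\ge-b$; the other $\chi_i$
are at most $-4a$. If $k=0$ or $k=D$, the inequality follows from the bound on
$\sigma_1(A)$ or on $\sigma_D(B)$.

Otherwise, take a unit decomposable $k$-vector $\alpha$ on which
$\bigwedge^k(BA)$ attains its norm. Let $\beta=A\alpha/|A\alpha|$, and let $U$ be
the $k$-plane defined by $\beta$. The estimates above give
$$|A\alpha|\ge e^{(\lambda_k-2\tau)q},\qquad
|B\beta|\ge e^{-3\tau q}\big\|{\textstyle\bigwedge^k}B\big\| .$$
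Write $Av=v'+v''$ with $v'\in U$ and $v''\perp U$. The first estimate yields
$$|v''|=|A\alpha\wedge Av|/|A\alpha|\le e^{(-4a+3\tau)q}|v| .$$
Let $\Pi$ be the orthogonal projection onto the span of the first $k$ right
singular vectors of $B$. The ratio of the second singular value of
$\bigwedge^kB$ to the first is
$\sigma_{k+1}(B)/\sigma_k(B)\le e^{(-4a+b+4\tau)q}$. Hence the second estimate
yields, for $q$ large,
$$|\Pi\beta|\ge e^{-3\tau q}-e^{(-4a+b+4\tau)q}\ge e^{-4\tau q}.$$
The singular values of $\Pi|_U$ are at most $1$ and have product $|\Pi\beta|$, so
each is at least $e^{-4\tau q}$. Therefore
$$e^{-4\tau q}|v'|\le|\Pi v'|\le|\Pi Av|+|v''|\le|BAv|/\sigma_k(B)+|v''| .$$
Altogether $|Av|\le2e^{(-4a+7\tau)q}|v|+e^{(b+6\tau)q}|BAv|$. Since
$12\tau\le b\le a/3$, this proves Step 2.

\vskip 5pt

\noindent{\bf Step 3:} Inequality \eqref{three} holds.

\vskip 5pt

For $|l|\le M$ put $\rho_l=\rho(t_{i+1}+lq)$. By (F3), for $n$ large,
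$$\rho_l\le L(1+2r)e^{-br}\le e^{-br/2}\le e^{-10Lq}.$$
Let $v_l$ be the vector of length $\rho_l$ at $\varphi_{t_{i+1}+lq}z$ whose
exponential is $\varphi_{t_{i+1}+lq}z'$. For $|l|<M$, let $A,B$ be the derivatives
over the two children meeting at $t_{i+1}+lq$. By (F1) and (F2),
$$|v_l-Av_{l-1}|\le e^{-9Lq}\rho_{l-1},\qquad
|v_{l+1}-BAv_{l-1}|\le2e^{-8Lq}\rho_{l-1}.$$
As $a,b\le L$, Step 2 gives
$\rho_l\le4e^{-3aq}\rho_{l-1}+e^{3bq/2}\rho_{l+1}$. So for $n$ large,
\begin{equation}\label{max}
\rho_l\le\max\big\{e^{-2aq}\rho_{l-1},\ e^{2bq}\rho_{l+1}\big\}.
\end{equation}
If $\rho_l\le e^{2bq}\rho_{l+1}$ for all $0\le l<M$, then
$\rho_0\le e^{2br}\rho_M$. Otherwise $\rho_l>e^{2bq}\rho_{l+1}$ for some $l\ge0$.
Then \eqref{max} gives $\rho_{l-1}\ge e^{2aq}\rho_l>e^{2bq}\rho_l$, so the same
situation occurs at $l-1$. Continuing downwards, we obtain
$\rho_0\le e^{-2ar}\rho_{-M}\le e^{-2ar}$. In both cases \eqref{three} holds.
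\end{proof}

Theorem A is now proved. We will use it through the following observation.

\begin{Lem}[Adapted fans have no antipodes in $\Lambda$]\label{noanti}
For an adapted stationary fan of aperture $\eps$, almost surely
$\angle(\zeta,x)\le\pi-\eps$ for all $\zeta\in Y$ and all $x\in\Lambda$.
\end{Lem}

\begin{proof}
The set of $x$ with $\angle(\zeta,x)\le\pi-\eps$ for all $\zeta\in Y$ is closed,
and almost surely contains $\eta$. Since $\eta$ is independent of $Y$, Fubini's
theorem shows that this set almost surely has full $\nu$-measure. It therefore
contains $\Lambda$.
\end{proof}

We end this section by showing that bounded geometry and positive drift do not
by themselves imply visibility.

\vskip 10pt

\noindent{\bf Example:} Let $X=\mR\times\mathbb H^2$ with the warped metric
$dx^2+\psi(x)^2g_{\mathbb H^2}$, where $\psi(x)=1+e^{-x}$. This is an analytic
Hadamard manifold of bounded geometry. Let a cocompact Fuchsian group $H$ act on
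the second factor. The projection to $\mathbb H^2$ is $1$-Lipschitz, so walks on
$H$ have positive drift in $X$. A geodesic $(x(t),\gamma(t))$ satisfies
$x''=\psi\psi'|\gamma'|^2\le0$. If it joined $\eta$ to $\xi$, then $x(t)$ would be
sublinear in both directions, because $x$ is constant on $H$-orbits. Being concave,
$x(t)$ would be constant, and the equation would force $\gamma'=0$, which is
absurd. So no walk on $H$ is visible, although $H$ contains $F_2$.

\section{From stationary fans to free subgroups.}

We now prove Theorems B and C. The link with free subgroups is the following
ping-pong argument, which does not require visibility.

\begin{Prop}[No free subgroup $\Rightarrow$ intermediate points]\label{ping}
Suppose the walk has positive drift and $H$ does not contain $F_2$. Then for all
$0<\eps<\pi/2$ and all $p,p'\in\Lambda$ there is a $\zeta\in\Lambda$ with
$$\angle(\zeta,p)\le\eps,\qquad\angle(\zeta,p')\le\pi-\eps .$$
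\end{Prop}

\begin{proof}
Fix $\eps$, and let $\Delta\subset\Lambda^2$ be the set of pairs for which such a
$\zeta$ exists. It is $H$-invariant, and it is closed by lower semicontinuity of
$\angle$. Its $\nu\otimes\nu$-measure is thus $0$ or $1$, and in the second case
$\Delta=\Lambda^2$.

Suppose the measure is $0$. Then there are $p_1,\dots,p_4\in\Lambda$ with
$(p_i,p_j)\notin\Delta$ whenever $i\ne j$. The sets
$A_i=\{\zeta\in\Lambda:\angle(\zeta,p_i)\le\eps\}$ are non-empty and compact, and
$\angle(\cdot,p_j)>\pi-\eps$ on $A_i$ for $j\ne i$. In particular they are
pairwise disjoint. Choose pairwise disjoint neighborhoods $U_i$ of $A_i$, open in
$\Lambda$, such that $\angle(\cdot,p_j)>\pi-\eps$ on $\overline U_i$ for $j\ne i$.

Let $i\mapsto\bar\imath$ be the permutation $(1\,2)(3\,4)$. By Lemma \ref{pairs}
there are $g_{i,n}\in H$ with $g_{\bar\imath,n}=g_{i,n}^{-1}$ and
$g_{i,n}o\to p_i$. If $j\ne\bar\imath$ and $\zeta_n\in\overline U_j$, then by
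Lemma \ref{pi} every accumulation point of $g_{i,n}\zeta_n$ lies in $A_i$. So, for
a large $n$ which we omit from the notation,
$$g_i(U_j)\subset U_i\qquad\text{whenever }j\ne\bar\imath .$$
Given a non-empty reduced word $g_{i_1}\cdots g_{i_l}$, choose $j$ different from
$i_1$ and from $\bar\imath_l$. The word maps $U_j$ into $U_{i_1}$, so it is
non-trivial. Hence $g_1$ and $g_3$ generate a free group of rank two, a
contradiction.
\end{proof}

For the rest of this section the walk is visible, and we assume that $H$ does not
contain $F_2$. We fix $0<\eps<\min\{\eps_0,\pi/2\}$, with $\eps_0$ as in
Theorem A.

\begin{proof}[Proof (Theorem B)]
Let $P$ be the union of the geodesics from $\eta$ to $\xi$. Since $X$ is analytic,
flat strips extend to flat planes. Hence $P$ is a complete totally geodesic
submanifold without boundary, which splits as $\mR\times C$ (see
\cite[\S2]{BGS}). By ergodicity, $k=\dim C$ is almost surely constant. Put
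$$Y(\om)=\{\zeta\in\partial X:\ \angle(\zeta,\xi)\le\eps,\
\angle(\zeta,\eta)\le\pi-\eps\}.$$
This is a closed set, non-empty by Proposition \ref{ping}. It is equivariant and
upper semicontinuous in $(\xi,\eta)$, and so is a measurable function of $\om$.

Let $c$ be any geodesic from $\eta$ to $\xi$. The flat half-planes bounded by $c$
correspond to the unit vectors at $c(0)$ tangent to the factor $C$. By
Lemma \ref{half}, $Y(\om)$ consists exactly of their ideal points at angle $\eps$
from $\xi$. Thus $k\ge1$, and $Y(\om)$ is a $(\Theta,\eps)$-fan, where $\Theta$ is
the unit sphere in the span of $e_2,\dots,e_{k+1}$. The law of $(\om,Y(\om))$ is a
stationary fan, and it is adapted by Theorem A.

Now apply Proposition \ref{ping} to the pair $(\eta,\xi)$. Together with
Lemma \ref{half}, it gives a point $\zeta^*\in\Lambda$ at angle $\eps$ from $\eta$
in a flat half-plane bounded by $c$. This half-plane extends to a flat plane in
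$P$. The ideal point $\zeta$ of that plane opposite to $\zeta^*$ is at angle
$\eps$ from $\xi$, so it lies in $Y(\om)$. But $\angle(\zeta,\zeta^*)=\pi$, which
contradicts Lemma \ref{noanti}.
\end{proof}

\begin{proof}[Proof (Theorem C)]
Consider the compact space
$$Q=\{(\om,p,p',\zeta)\in\Omega\times\Lambda^3:\
\angle(\zeta,p)\le\eps,\ \angle(\zeta,p')\le\pi-\eps\}.$$
It is preserved by the homeomorphism acting as $T$ on $\om$ and as $s_1^{-1}$ on
the other coordinates. By Proposition \ref{ping}, $Q$ projects onto
$\Omega\times\Lambda^2$. The law of $(\om,\xi(\om),\eta(\om))$ is an invariant
measure on the latter space. Its lifts to $Q$ form a non-empty, compact, convex,
invariant set of probability measures. By the Markov--Kakutani theorem, one of
them is invariant.

By Lemma \ref{half}, the resulting law of $(\om,\{\zeta\})$ is a stationary fan of
aperture $\eps$, with $\Theta=\{e_2\}$. It is adapted by Theorem A. By
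Lemma \ref{noanti}, some $\zeta\in\Lambda$ satisfies $\angle(\zeta,x)\le\pi-\eps$
for all $x\in\Lambda$, contrary to the hypothesis.
\end{proof}

\section{Some applications.}

Our first corollary does not mention the boundary.

\begin{Cor}[Midpoint criterion]
Let $X$ be a real analytic Hadamard manifold of bounded geometry, and consider a
random walk of positive drift on $H<Isom(X)$. If for some $R>0$
$$\limsup_{n\to\infty}\ \mP\big(d(w_no,[o,w_{2n}o])\le R\big)>0,$$
then $H$ contains $F_2$.
\end{Cor}

\begin{proof}
By shift invariance, this is the probability that $[w_{-n}o,w_no]$ meets the
closed ball of radius $R$ about $o$. So with positive probability infinitely many
of these segments meet the ball. They subconverge to a geodesic from $\eta$ to
$\xi$, and Theorem B applies.
\end{proof}

The second criterion involves only the Tits angle. If $\ell>0$, then
$d(w_{-n}o,w_no)/n\to2\ell$ in probability. By sublinear tracking, it follows that
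$\angle(\xi,\eta)=\pi$ almost surely. Put
$$\Sigma(\xi,\eta)=\{\zeta\in\partial X:\
\angle(\xi,\zeta)+\angle(\zeta,\eta)=\pi\}.$$
This set consists of $\xi$, $\eta$ and all Tits geodesics of length $\pi$ between
them. We call it {\it one-sided} if one of its points is at angle at most $\pi/2$
from all the others. For example, a hemisphere is one-sided, and a round sphere
of any dimension is not.

\begin{Cor}[Boundary criterion]\label{onesided}
Let $X$ be a real analytic Hadamard manifold of bounded geometry, and consider a
random walk of positive drift on $H<Isom(X)$. Then either $H$ contains $F_2$, or
$\Sigma(\xi,\eta)$ is almost surely one-sided.
\end{Cor}

\begin{proof}
Suppose $H$ does not contain $F_2$. By Theorem B, almost surely no geodesic joins
$\eta$ to $\xi$. The sum $b_\xi+b_\eta$ of the Busemann functions then has no
minimum, since the two gradients would be opposite there. So its non-empty
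sublevel sets form a nested family of closed convex sets with empty intersection.

Along a ray to $\zeta$, this sum has asymptotic slope
$-\cos\angle(\xi,\zeta)-\cos\angle(\zeta,\eta)$. Hence each of these sublevel sets
has ideal boundary $\Sigma(\xi,\eta)$. Caprace and Lytchak
\cite[Theorem 1.1]{CL} proved that, in a finite-dimensional complete CAT(0)-space,
the boundaries of a nested family of closed convex sets with empty intersection
meet in a non-empty set of intrinsic radius at most $\pi/2$. The radius is
attained, because $\Sigma(\xi,\eta)$ is compact and $\angle$ is lower
semicontinuous.
\end{proof}

\begin{Cor}[Reduction of the Tits alternative]\label{tits}
Let $M$ be a closed real analytic manifold of non-positive curvature, of any
dimension, and let $G<\pi_1(M)$. Then one of the following holds:
\begin{enumerate}
\item $G$ is virtually abelian;
\item $G$ contains $F_2$;
\item $G$ is non-amenable, and every random walk on a finitely generated
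non-amenable subgroup of $G$ has positive drift, is not visible, and has
$\Sigma(\xi,\eta)$ almost surely one-sided.
\end{enumerate}
\end{Cor}

\begin{proof}
Amenable subgroups of $\pi_1(M)$ are virtually abelian (see \cite{AB}). Let $H<G$
be finitely generated and non-amenable. By Kesten's theorem, for any random walk
on $H$ there is a $\kappa<1$ with $\mP(w_n=h)\le\kappa^n$ for all $h\in H$. The
number of $h\in\pi_1(M)$ with $d(o,ho)\le R$ grows at most exponentially in $R$.
So $\mP(d(o,w_no)\le\delta n)\to0$ for small $\delta>0$, and the drift is positive.
Now apply Theorem B and Corollary \ref{onesided}.
\end{proof}

Our last corollary needs no analyticity.

\begin{Cor}[Minimal actions]
Let $X$ be a Hadamard manifold of bounded geometry, and consider a visible random
walk on $H<Isom(X)$. If $H$ acts minimally on $\Lambda$, for instance if it acts
minimally on its limit set, then $H$ contains $F_2$.
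\end{Cor}

\begin{proof}
The function $\zeta\mapsto\sup_{x\in\Lambda}\angle(\zeta,x)$ is $H$-invariant and
lower semicontinuous, so it is constant on $\Lambda$. It almost surely equals
$\pi$ at $\xi$. Thus Theorem C applies.
\end{proof}

\vskip 10pt

\noindent{\bf Remarks: (1)} Excluding case (3) of Corollary \ref{tits} would prove
the Tits alternative for all closed analytic manifolds of non-positive curvature.
We have not been able to do this. In that case Proposition \ref{ping} still
provides Tits geodesics from $\eta$ to $\xi$, but they bound no flat half-planes
in $X$. Claim 2 needs a half-plane that is exactly determined by a single frame.

\noindent{\bf (2)} Analyticity enters Theorem B only through the fact that the
parallel set $P$ has no boundary. The theorem holds for any smooth metric of
bounded geometry for which this is almost surely true. Differentiability, on the
other hand, is essential to the {\bf Assertion}, which rests on the derivative of
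the frame flow having only $D$ singular values. The proof does not extend to
singular CAT(0)-spaces.

\noindent{\bf (3)} Theorem A is in the spirit of the invariance principles of
Ledrappier \cite{Le} and Avila--Viana \cite{AV}, and of the theorem of Ledrappier
and Young \cite{LY} that neutral directions carry no entropy. We work on finite
intervals because the walk may wander inside $P$, so that the derivative cocycle
along one fixed geodesic need not be stationary. The linear algebra in Step 2 is
akin to the avalanche principle of Goldstein and Schlag \cite{GS} and to the
domination criterion of Bochi and Gourmelon \cite{BG}.

\begin{thebibliography}{HIJKW}

\bibitem[AB]{AB} S. Adams and W. Ballmann, {\it Amenable isometry groups of
Hadamard spaces}, Math. Ann. 312 (1998).

\bibitem[Ao]{Ao} R. Aoun, {\it Random subgroups of linear groups are free}, Duke
Math. J. 160 (2011).

\bibitem[AV]{AV} A. Avila and M. Viana, {\it Extremal Lyapunov exponents: an
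invariance principle and applications}, Invent. Math. 181 (2010).

\bibitem[Ba]{Ba} W. Ballmann, {\it Lectures on spaces of nonpositive curvature},
Birkh\"auser, 1995.

\bibitem[BE]{BE} W. Ballmann and P. Eberlein, {\it Fundamental groups of manifolds
of nonpositive curvature}, J. Differential Geom. 25 (1987).

\bibitem[BGS]{BGS} W. Ballmann, M. Gromov and V. Schroeder, {\it Manifolds of
nonpositive curvature}, Birkh\"auser, 1985.

\bibitem[BG]{BG} J. Bochi and N. Gourmelon, {\it Some characterizations of
domination}, Math. Z. 263 (2009).

\bibitem[BH]{BH} M. Bridson and A. Haefliger, {\it Metric spaces of non-positive
curvature}, Springer, 1999.

\bibitem[CL]{CL} P.-E. Caprace and A. Lytchak, {\it At infinity of
finite-dimensional CAT(0) spaces}, Math. Ann. 346 (2010).

\bibitem[GS]{GS} M. Goldstein and W. Schlag, {\it H\"older continuity of the
integrated density of states for quasi-periodic Schr\"odinger equations and
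averages of shifts of subharmonic functions}, Ann. of Math. 154 (2001).

\bibitem[Gu]{Gu} Y. Guivarc'h, {\it Produits de matrices al\'eatoires et
applications aux propri\'et\'es g\'eom\'etriques des sous-groupes du groupe
lin\'eaire}, Ergodic Theory Dynam. Systems 10 (1990).

\bibitem[HIJKW]{HIJKW} J. Hou, H. Izeki, R. Ji, A. Karlsson and Y. Wu, {\it Torsion
subgroups and fixed-point rigidity in CAT(0) geometry}, arXiv:2603.26158.

\bibitem[HK]{HK} G. C. Hruska and B. Kleiner, {\it Hadamard spaces with isolated
flats}, Geom. Topol. 9 (2005).

\bibitem[JW]{JW} R. Ji and Y. Wu, {\it The Tits alternative for visibility spaces},
arXiv:2510.01008.

\bibitem[Ka]{Ka} A. Karlsson, {\it On the dynamics of isometries}, Geom. Topol. 9
(2005).

\bibitem[KM]{KM} A. Karlsson and G. Margulis, {\it A multiplicative ergodic theorem
and nonpositively curved spaces}, Comm. Math. Phys. 208 (1999).

\bibitem[LB]{LB} C. Le Bars, {\it Random walks and rank one isometries on CAT(0)
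spaces}, arXiv:2205.07594.

\bibitem[Le]{Le} F. Ledrappier, {\it Positivity of the exponent for stationary
sequences of matrices}, in Lyapunov exponents, Lecture Notes in Math. 1186,
Springer, 1986.

\bibitem[LY]{LY} F. Ledrappier and L.-S. Young, {\it The metric entropy of
diffeomorphisms I, II}, Ann. of Math. 122 (1985).

\bibitem[OP]{OP} D. Osajda and P. Przytycki, {\it Tits alternative for
$2$-dimensional CAT(0) complexes}, Forum Math. Pi 10 (2022).

\bibitem[PS]{PS} P. Papasoglu and E. Swenson, {\it Boundaries and JSJ
decompositions of CAT(0)-groups}, Geom. Funct. Anal. 19 (2009).

\bibitem[SW]{SW} M. Sageev and D. Wise, {\it The Tits alternative for CAT(0)
cubical complexes}, Bull. London Math. Soc. 37 (2005).

\bibitem[Ti]{Ti} J. Tits, {\it Free subgroups in linear groups}, J. Algebra 20
(1972).

\bibitem[Xi]{Xi} X. Xie, {\it Tits alternative for closed real analytic
$4$-manifolds of nonpositive curvature}, Topology Appl. 136 (2004).

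\end{thebibliography}

\end{document}
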